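\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bX}{\mathbf X}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

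\title{Private Hypothesis Testing in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a general method for making high-dimensional hypothesis tests differentially private in polynomial time. Suppose that a polynomial of constant degree solves a testing problem with $n$ samples, and that the data are log-concave (for instance, Gaussian with unknown mean and covariance) or come from a balanced Boolean product distribution. Then an $\eps$-differentially private polynomial-time algorithm solves the same problem with
\[\tilde O\left(n+\frac{\sqrt n}{\eps}\right)\]
samples, which is optimal in terms of $n$ and $\eps$. Black-box methods need nearly $n/\eps$ samples or superpolynomial time.

We then test a Gaussian mean against an \emph{arbitrary} set of alternatives. If $n$ is the non-private low-degree sample complexity of the problem, the bound above is always attainable, and we prove a low-degree lower bound of
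\[\tilde\Omega\left(n+\frac{n^{2/3}}{\eps^{2/3}}\right)\]
for private testers. So, within the low-degree framework, privacy is free up to logarithmic factors exactly when $\eps\gtrsim n^{-1/2}$, whatever the problem. We give a semidefinite program that attains the exponent $2/3$ for all linear spectral tests. It matches the lower bound for sparse and for rank-one signals, where exponential-time private testers can use polynomially fewer samples.

Narayanan~\cite{Nar22} obtained these two expressions for a single problem. Our results show that they govern efficient private testing in general.
\end{abstract}

\section{Introduction}\label{sec:intro}

Hypothesis tests are run on medical, financial and census records, in which each sample describes one person and has many coordinates. Even the single bit that a test returns can betray one of these records. Differential privacy~\cite{DMNS06} prevents this by limiting how much any record may affect the distribution of the output. We would like to know how many extra samples this costs when the test must also run in a reasonable amount of time.

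There is a general answer, but it is expensive. A test that uses $n$ samples can be repeated on $O(1/\eps)$ disjoint blocks, and a noisy majority vote is then $\eps$-differentially private~\cite{NRS07,CDK17}. This takes $O(n/\eps)$ samples.

Better bounds have mostly been found one problem at a time. The central example is deciding whether the mean of $\cN(\mu,I_d)$ is zero or has norm at least $\alpha$, for which $n\approx\sqrt d/\alpha^2$. Improving on~\cite{CKMUZ20}, Narayanan~\cite{Nar22} gave a polynomial-time tester for this problem and determined the sample complexity when time is unlimited. Written in terms of $n$, these two bounds are
\[\tilde O\left(n+\frac{\sqrt n}{\eps}\right)\qquad\text{and}\qquad\tilde\Theta\left(n+\frac{n^{2/3}}{\eps^{2/3}}+\frac1{\alpha\eps}\right).\]
The dimension has disappeared from both. This suggests that they describe something more general than the problem for which they were derived, and it leads to the following questions.
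\begin{enumerate}
\item Can a broad class of efficient tests be made private at this cost by one efficient procedure?
\item How small can $\eps$ be before an efficient private test needs more samples than an efficient non-private one? Can an inefficient private test do better?
\end{enumerate}
We answer both questions in the framework of low-degree polynomials, a standard model for efficient tests in high dimensions~\cite{Hop18,KWB22}.

\subsection{Private Hypothesis Testing}

A dataset is a tuple $\bX=(X_1,\dots,X_N)$ of points in $\BR^d$. Two datasets are \emph{neighbors} if they differ in at most one position. Throughout, $0<\eps\le 1/2$.

\begin{definition}[Differential Privacy~\cite{DMNS06}]
A randomized algorithm $\mathcal A$ with output in $\{0,1\}$ is \emph{$\eps$-DP} if $\BP[\mathcal A(\bX)=o]\le e^\eps\,\BP[\mathcal A(\bX')=o]$ for all neighbors $\bX,\bX'$ and both outputs $o$.
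\end{definition}

\begin{definition}[Private Tester]
Let $\cH_0,\cH_1$ be sets of distributions. An \emph{$\eps$-DP tester} with $N$ samples is an $\eps$-DP algorithm that outputs $o$ with probability at least $2/3$ whenever its input is drawn i.i.d.\ from a distribution in $\cH_o$.
\end{definition}

Privacy is required on every input, while accuracy is required only on samples from the hypotheses. We next describe the non-private tests that we will transform.

\begin{definition}[Polynomial Test]\label{def:poly}
A \emph{$(b,r)$-kernel} is a symmetric polynomial $h:(\BR^d)^r\to\BR$ of degree at most $b\ge1$ in each of its $r\ge 1$ arguments. For $n\ge r$, let $U_n=\binom nr^{-1}\sum_{I\subseteq[n],\,|I|=r}h(X_I)$. The kernel \emph{separates $\cH_0$ from $\cH_1$ with $n$ samples} if $\BE U_n<0$ under every distribution in $\cH_0$, $\BE U_n>0$ under every distribution in $\cH_1$, and $\Var U_n\le(\BE U_n)^2$ under all of them.
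\end{definition}

By Chebyshev's inequality, such a kernel gives a non-private test with $O(n)$ samples. The form of $U_n$ is no restriction: any polynomial of the $n$ samples with total degree $r\le n$ and the same mean and variance properties yields an $(r,r)$-kernel (Proposition~\ref{prop:symm}).

\begin{definition}[Hypercontractivity]
For $K\ge1$, a distribution $P$ on $\BR^d$ is \emph{$K$-hypercontractive} if $\|p\|_q\le(Kq)^D\|p\|_2<\infty$ for every $q\ge2$ and every polynomial $p$ of total degree at most $D$ in finitely many independent samples from $P$.
\end{definition}

All log-concave distributions, and all product distributions on $\{-1,1\}^d$ with mean in $[-1/2,1/2]^d$, are $O(1)$-hypercontractive (Proposition~\ref{prop:hyper}). Nothing is assumed about the mean or covariance of a log-concave distribution.

\subsection{Our Results}

\paragraph{Privatizing every polynomial test:}
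Our main result answers the first question.

\begin{theorem}[Polynomial Tests]\label{thm:poly}
Suppose that all distributions in $\cH_0\cup\cH_1$ are $K$-hypercontractive, and that a $(b,r)$-kernel $h$ separates $\cH_0$ from $\cH_1$ with $n$ samples. Then there is an $\eps$-DP tester with
\[N=\left(2Kbr\log\frac n\eps\right)^{O(b)}\cdot\left(n+\frac{\sqrt n}{\eps}\right)\]
samples, which evaluates $h$ on all $r$-subsets of the data and takes $N^{O(r)}$ additional time.
\end{theorem}

For $b,K=O(1)$, the first factor is polynomial in $r$ and $\log(n/\eps)$. The running time is polynomial in the cost of evaluating the non-private statistic term by term. The efficient bound of~\cite{Nar22} for Gaussians corresponds to the kernel $\langle x,y\rangle-\alpha^2/2$.

The theorem is optimal up to its first factor. Distinguishing $\cN(0,1)$ from $\cN(\alpha,1)$ has $n=\Theta(1/\alpha^2)$, and needs $\Omega(n+\sqrt n/\eps)$ samples privately~\cite{ASZ18,Nar22}. Some assumption on the distributions is also necessary. A linear test distinguishes $\mathrm{Bernoulli}(0)$ from $\mathrm{Bernoulli}(\alpha)$ with $n=O(1/\alpha)$ samples, but a private one needs $\Omega(n/\eps)$.

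As an illustration, here is what the theorem gives for the covariance test of Cai and Ma~\cite{CM13}.

\begin{corollary}[Covariance Testing]\label{cor:cov}
For $0<\alpha\le1/2$, there is a polynomial-time $\eps$-DP tester for $\cN(0,I_d)$ against all $\cN(0,\Sigma)$ with $\|\Sigma-I\|_F\ge\alpha$ that uses $\tilde O\big(\frac d{\alpha^2}+\frac{\sqrt d}{\alpha\eps}\big)$ samples.
\end{corollary}

This matches the optimal non-private bound $\Theta(d/\alpha^2)$, up to logarithmic factors, for all $\eps\ge\alpha/\sqrt d$.

Theorem~\ref{thm:poly} rests on an algorithm that makes no distributional assumption. Let $\cI$ be the family of $r$-subsets of $[N]$. An array $A(\bX)\in\BR^{\cI}$ is \emph{local} if each entry $A_I$ depends only on the points $X_I$. Define
\begin{equation}\label{eq:link}
\hat A(J)=\sum_{I\supseteq J}A_I,\qquad\Delta_k(A)=\sum_{i=1}^r\binom ki\max_{|J|=i}|\hat A(J)|.
\end{equation}
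We call $\hat A(J)$ the \emph{link sum} of $J$. In particular, $\hat A(\emptyset)$ is the sum of all entries.

\begin{theorem}[Private Sign of a Local Sum]\label{thm:sign}
For every integer $k\ge1$ and every local array $A$, there is an $\eps$-DP algorithm that solves $k+1$ linear programs of size $N^{O(r)}$ and has the following property. On every dataset with $|\hat A(\emptyset)|>\Delta_k(A)$, it outputs the sign of $\hat A(\emptyset)$ with probability at least $1-e^{-\eps(k+1)/2}$.
\end{theorem}

The point is that the absolute value in~\eqref{eq:link} is taken \emph{after} summing. The algorithm therefore profits from cancellation among the entries, at every order.

\paragraph{Every Gaussian mean testing problem:}
Let $\cM\subset\BR^d$ be any nonempty set bounded away from the origin. By \emph{testing $\cM$} we mean the problem with $\cH_0=\{\cN(0,I)\}$ and $\cH_1=\{\cN(\mu,I):\mu\in\cM\}$. For a distribution $\cV$ on datasets, its \emph{degree-$r$ advantage} is
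\[\Adv_r(\cV)=\sup_{1\le\deg p\le r}\frac{(\BE_\cV\,p-\BE_0\,p)^2}{\Var_0p},\]
where the subscript $0$ refers to the null hypothesis. If $\cV$ consists of $n$ samples from $\cN(\mu,I)$ with $\mu$ drawn from a prior $\pi$, the advantage equals
\[a_r(n,\pi)=\sum_{j=1}^r\frac{n^j}{j!}\,\big\|\BE_\pi\,\mu^{\otimes j}\big\|^2.\]

\begin{definition}[Low-Degree Sample Complexity]
For $r\ge2$, let $n_r(\cM)$ be the supremum of the real numbers $n>0$ such that $a_r(n,\pi)\le1$ for some finitely supported prior $\pi$ on $\cM$.
\end{definition}

This is the sample size at which degree-$r$ lower bounds stop applying. It is finite, and we assume that it is at least $1$. It involves no privacy, yet it controls the private problem from both sides.

\begin{theorem}[Efficient Upper Bound]\label{thm:upper}
Let $n=n_r(\cM)$. There is an $\eps$-DP tester for $\cM$ with
\[N=\poly\left(r,\log\frac n\eps\right)\cdot\left(n+\frac{\sqrt n}{\eps}\right)\]
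samples. It runs in time $(Nd)^{O(r)}$, given a polynomial of degree at most $2r$ that depends only on $\cM$ and $r$.
\end{theorem}

\begin{theorem}[Low-Degree Lower Bound]\label{thm:lower}
There are constants $c,C>0$ with the following property. Let $n=n_r(\cM)$, and suppose that $\kappa:=\min(N,\,r\eps N^{3/2})/n\le c$. Then there is a distribution $\cV$ on datasets of size $N$ such that $\Adv_r(\cV)\le C\kappa$, and every $\eps$-DP tester for $\cM$ with $N$ samples outputs $1$ on $\cV$ with probability at least $0.56$.
\end{theorem}

In words, a private tester with
\[N=o\left(n+\Big(\frac n{r\eps}\Big)^{2/3}\right)\]
samples distinguishes two distributions on which degree-$r$ polynomials have vanishing advantage. The two theorems meet at $\eps=n^{-1/2}$. For constant or polylogarithmic $r$, privacy costs only logarithmic factors when $\eps\ge n^{-1/2}$. When $\eps=n^{-1/2-\gamma}$, there is a low-degree barrier at $\tilde\Omega(n^{1+2\gamma/3})$ samples. This holds for every set $\cM$.

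\paragraph{Spectral tests and the cost of efficiency:}
We saw above that the upper bound is sometimes tight. So is the lower bound. Given symmetric $D\times D$ matrices $B_1,\dots,B_d$, write $B(y)=\sum_ay_aB_a$. The associated \emph{spectral test} thresholds the operator norm of $B$ at the empirical mean.

\begin{theorem}[Spectral Tests]\label{thm:spectral}
Let $\cK=\{y:\|B(y)\|_\op\le1\}$ and $n=\|\sum_aB_a^2\|_\op\ge1$. For $0<\alpha\le1/2$, let $\cM=\{\mu:\dist(\mu,\cK)\ge\alpha\}$. There is an $\eps$-DP tester for $\cM$ that runs in time $\poly(N,d,D)$ with
\[N=\tilde O\left(n+\frac{n^{2/3}}{\eps^{2/3}}+\frac1{\alpha\eps}\right)\]
samples. If time is unlimited, $N=\tilde O\big(n+\frac1{\alpha\eps}\big)$ samples suffice.
\end{theorem}

Here $O(n\log(2D))$ is the usual sample bound for the non-private spectral test.

\begin{corollary}[Sparse and Rank-One Signals]\label{cor:gap}
Let $0<\alpha\le1/2$. Let $\cM$ consist of the $s$-sparse vectors in $\BR^d$ with $d\ge s^2$, or of the rank-one $s\times s$ matrices, that have Euclidean norm at least $\alpha$.
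\begin{enumerate}
\item The sample complexity of $\eps$-DP testing is $\tilde\Theta\big(\frac s{\alpha^2}+\frac1{\alpha\eps}\big)$.
\item A polynomial-time $\eps$-DP tester exists with $\tilde O\big(\frac s{\alpha^2}+\frac{s^{2/3}}{\alpha^{4/3}\eps^{2/3}}+\frac1{\alpha\eps}\big)$ samples.
\item $n_r(\cM)\ge s/(2\alpha^2)$ for every $r\ge2$. Hence, for polylogarithmic $r$, Theorem~\ref{thm:lower} matches the middle term of part 2.
\end{enumerate}
\end{corollary}

Without privacy, both problems are solved efficiently with $\tilde O(s/\alpha^2)$ samples, so the gap between parts 1 and 2 is caused by privacy. For constant $\alpha$ and $\eps=1/s$, it is the gap between $s$ and $s^{4/3}$.

\paragraph{What is not proved:}
All statements above are unconditional. However, reading Theorem~\ref{thm:lower} as a bound on \emph{all} polynomial-time testers requires the low-degree heuristic for the particular distribution $\cV$. General forms of that heuristic are false~\cite{BHJK25,Mao26}, so this reading is evidence of hardness and not a proof. Also, for general $\cM$ and $\eps\ll n^{-1/2}$, we do not determine where the truth lies between Theorems~\ref{thm:upper} and~\ref{thm:lower}. Finally, we do not claim that the polynomial in Theorem~\ref{thm:upper} can be found efficiently from a description of $\cM$.

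\subsection{Related Work}

Private testing has been studied for discrete distributions~\cite{CDK17,ASZ18}, simple hypotheses~\cite{CKMSU19}, Gaussian and product distributions~\cite{CKMUZ20,Nar22}, and regression~\cite{Hun26}. The closest general result is by Chaudhuri, Loh, Pandey and Sarkar~\cite{CLPS24}, who extend a reweighting method of~\cite{SU19} to U-statistics. Their method controls the link sums of single points. For bounded degenerate kernels, the leading privacy term in their error is $N^{-3/2}/\eps$, whatever the order of degeneracy, whereas a fully degenerate statistic of order $r$ fluctuates on the scale $N^{-r/2}$. Theorem~\ref{thm:poly} works on that scale for every $r$.

Another line of work privatizes arbitrary functions. The shifted inverse mechanism~\cite{FDY22} and its extension to non-monotone functions~\cite{LRSS25} search over all small sets of deleted points, in time $N^{\Omega(1/\eps)}$. In the black-box model, saving a factor $t$ over the block method requires $e^{\Omega(t)}$ queries~\cite{SS25,BLMS26}. We take from~\cite{FDY22,LRSS25} the idea of nesting a maximum over deletions inside a minimum, and of interleaving the resulting values on neighboring datasets. Our contribution is that, for polynomial statistics, both searches can be relaxed to small polytopes with no loss of privacy.

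Borgs, Chayes, Smith and Zadik~\cite{BCSZ18} ask when private algorithms can be extended efficiently from well-behaved inputs to all inputs. Linear programs achieve this for sums with nonnegative terms~\cite{KNRS13,CZ13}. Signed terms can be handled by splitting them into positive and negative parts, as in~\cite{BS26}, but this discards the cancellation on which high-dimensional tests rely.

Theorem~\ref{thm:spectral} follows the robustness-to-privacy approach of~\cite{HKMN23}. It uses the second-moment argument of robust mean estimation~\cite{DKKLMS16}, whose sparse version is in~\cite{BDLS17}. Computational gaps for private estimation appear in~\cite{GH22,CDMM26}. The hard distribution in Theorem~\ref{thm:lower} is the imbalanced Gaussian mixture that Brennan and Bresler~\cite{BB20} used for robust sparse mean estimation, where they derive hardness from a variant of the planted clique conjecture. Canonne, Hopkins, Li, Liu and Narayanan~\cite{CHLLN23} prove a low-degree bound for robust testing against all means of norm $\alpha$. We carry out the calculation for an arbitrary prior.

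\subsection{Roadmap}

Section~\ref{sec:overview} explains the ideas, and the appendices contain the proofs. Appendix~\ref{sec:prelim} collects standard facts, and Appendix~\ref{sec:conc} proves two concentration bounds. Appendix~\ref{sec:poly} proves Theorems~\ref{thm:sign} and~\ref{thm:poly}. Appendices~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:spectral} prove Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:spectral}. Appendix~\ref{sec:apps} proves the corollaries.

\section{Technical Overview}\label{sec:overview}

Let $k\approx1/\eps$. A private test amounts to a score that changes by at most $1$ between neighbors, is $0$ on typical null data, and is at least $k$ on typical alternative data. The difficulty is that the bound on the change must hold for all datasets.

\paragraph{Theorem~\ref{thm:sign}:}
Deleting a set $S$ of points multiplies the array $A$ entrywise by the mask $y_I=\mathbf 1[I\cap S=\emptyset]$. Consider a game in which a minimizer deletes $m$ points and then a maximizer deletes $k-m$ points. The payoff is the sum of the surviving entries, and we call the value $\phi_m$. If point $t$ changes, the minimizer can spend one more deletion on $t$, and the maximizer could have deleted $t$ before. Therefore $\phi_{m+1}(\bX')\le\phi_m(\bX)$, and the first $m$ with $\phi_m\le0$ is a score of sensitivity $1$.

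This argument never uses that a mask comes from a set. It only needs that erasing a point from a strategy with budget $m$ gives a strategy with budget $m+1$. We may therefore enlarge the strategy sets to any convex sets with this property, and the game becomes a bilinear saddle-point problem. By inclusion--exclusion, a true mask is $y_I=\sum_{J\subseteq I}z_J$ with $z_J=(-1)^{|J|}\mathbf 1[J\subseteq S]$. We keep only the constraints $z_\emptyset=1$ and $\sum_{|J|=i}|z_J|\le\binom mi$. Pascal's rule gives the required property, and no relaxed mask can move the sum by more than $\Delta_k(A)$.

\paragraph{Theorem~\ref{thm:poly}:}
Split the kernel into its Hoeffding components, and normalize so that the non-private statistic has variance $1$. The component of order $j$ then has norm at most $n^{j/2}$. In a link sum, each argument of this component is either fixed at a point of $J$ or averaged over the rest of the sample. After multiplying by $k^{|J|}$, a fixed argument contributes a factor $k\sqrt n/N$, and an averaged one contributes $\sqrt{n/N}$. Both factors are small once $N\gg n+k\sqrt n$, regardless of $j$. Hypercontractivity makes these estimates hold for all $J$ at once.

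\paragraph{Theorem~\ref{thm:upper}:}
If no prior fools degree-$r$ polynomials, convex duality gives polynomials that have small variance under the null, one of which has a large mean under each alternative. This is not yet a test in the sense of Definition~\ref{def:poly}, because the variance under the alternative is uncontrolled. We square the polynomials, add them, and smooth the sum with Gaussian noise. The result is a nonnegative polynomial whose derivatives are bounded by its own value. Its unbiased estimator has small relative variance at every mean, so Theorem~\ref{thm:poly} applies.

\paragraph{Theorem~\ref{thm:lower}:}
A private tester does not notice if an $\eta\approx k/N$ fraction of the samples is moved from mean $\mu$ to mean about $-\mu/\eta$, which cancels the overall mean. The data matrix becomes $u\mu^T$ plus noise, for a centered random vector $u\in\BR^N$. In the formula for the advantage, the sample size is replaced by the overlap of two copies of $u$, which is about $\sqrt N/\eta$. This is below $n$ precisely when $N^{3/2}\le nk$.

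\paragraph{Theorem~\ref{thm:spectral}:}
Here the score is the least mass of points that must be replaced to make the first two moments look null. To hide a mean $\gamma$ in direction $v$ using mass $\eta$, one must add about $\gamma^2/\eta$ to the second moment in direction $v$. We cannot search for $v$. However, every relevant $v$ is dual to the norm $\|B(\cdot)\|_\op$, so a single operator norm built from the matrices $B_a\otimes B_{a'}$ controls all these directions. Under the null, this norm is about $n/\sqrt N$. The condition $\eta n/\sqrt N\ll1$ is again $N^{3/2}\gg nk$.

\appendix

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}
\item For vectors and tensors, $\|\cdot\|$ is the Euclidean norm. For matrices, $\|\cdot\|_F$ and $\|\cdot\|_\op$ are the Frobenius and operator norms. For random variables, $\|\cdot\|_q$ is the $L^q$ norm.
\item $Z$ is a standard Gaussian vector, and $\log$ has base $2$. The letter $C$, with or without a subscript, is an absolute constant.
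\item $\tilde O$, $\tilde\Omega$ and $\tilde\Theta$ hide polylogarithmic factors in all parameters of the problem.
\item The \emph{sensitivity} of a function of the dataset is its largest change between neighbors.
\item Running times omit a polynomial factor in the bit length of the numbers involved. Rounding the entries of a local array keeps it local, so it does not affect privacy. It changes $\hat A(\emptyset)$ and $\Delta_k(A)$ by at most $(Nk)^{O(r)}$ times the rounding error.
\end{itemize}

\subsection{Preliminary Propositions}

\begin{proposition}[{\cite[Theorem 7]{CW01}, \cite[Chapter 10]{OD14}}]\label{prop:hyper}
Let $p$ be a polynomial of degree at most $D$, and let $q\ge2$. Under any log-concave probability measure, $\|p\|_q\le(Cq)^D\|p\|_2$. Under any product measure on a Boolean cube whose one-dimensional atoms have mass at least $1/4$, $\|p\|_q\le(2\sqrt q)^D\|p\|_2$.
\end{proposition}

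Both classes are closed under taking products, so their members are $O(1)$-hypercontractive.

\begin{proposition}[{\cite[Chapter 11]{OD14}}]\label{prop:hermite}
Let $G$ be a polynomial of $Z$, and let $G^{=i}$ be its Hermite component of degree $i$. These components are orthogonal, and:
\begin{enumerate}
\item $\|G^{=i}\|_2^2=\|\BE\nabla^iG(Z)\|^2/i!$.
\item $\gamma^i\|G^{=i}\|_2^2\le\|G\|_{1+\gamma}^2$ for $0<\gamma\le1$.
\item $\|G\|_q\le(q-1)^{\deg(G)/2}\|G\|_2$ for $q\ge2$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Hoeffding decomposition, {\cite[Chapter 1]{Lee90}}]\label{prop:hoeffding}
Let $h$ be a $(b,r)$-kernel, and let $P$ have finite moments. There is a unique decomposition $h(x_1,\dots,x_r)=\sum_{L\subseteq[r]}h_{|L|}(x_L)$ in which each $h_j$ is symmetric and has mean zero under $P$ in each argument. Here $h_0=\BE U_n$. For i.i.d.\ samples, the variables $h_{|L|}(X_L)$ are orthogonal for distinct sets $L$, and
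\begin{equation}\label{eq:var}
\Var U_n=\sum_{j=1}^r\binom rj^2\binom nj^{-1}\|h_j\|_2^2.
\end{equation}
\end{proposition}

Each $h_j$ is a signed sum of conditional expectations of $h$. It is therefore a polynomial of total degree at most $bj$.

\begin{proposition}[\cite{KWB22}]\label{prop:ldlr}
Let $\cV$ be the law of $M+Z$, where the $N\times d$ matrix $M$ is bounded and independent of $Z$. If $M'$ is an independent copy of $M$, then $\Adv_r(\cV)=\sum_{j=1}^r\BE\langle M,M'\rangle^j/j!$. The infinite series is the $\chi^2$-divergence of $\cV$ from the null.
\end{proposition}

Since $\BE\langle\mu,\mu'\rangle^j=\|\BE\mu^{\otimes j}\|^2$, this gives the formula for $a_r(n,\pi)$ in the introduction.

\begin{proposition}[{\cite[Theorem 4.1.1]{Tro15}}]\label{prop:series}
Let $Y_i$ be fixed symmetric $D\times D$ matrices, and put $v=\|\sum_iY_i^2\|_\op$. Let $Y=\sum_i\xi_iY_i$, where the $\xi_i$ are independent standard Gaussians or independent uniform signs. Then $\BE\|Y\|_\op\le\sqrt{2v\ln(2D)}$ and $\BP[\|Y\|_\op\ge t]\le2De^{-t^2/2v}$.
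\end{proposition}

\begin{proposition}[\cite{BLM13}]\label{prop:classical}\leavevmode
\begin{enumerate}
\item (Bernstein.) If the $\xi_i$ are independent, centered and bounded by $L$, and their variances sum to at most $v$, then $\|\sum_i\xi_i\|_j\le C(\sqrt{jv}+jL)$ for all $j\ge1$.
\item (Gaussian isoperimetry.) If $\BP[Z\in E]\ge1/2$, then $\BP[\dist(Z,E)>t]\le e^{-t^2/2}$.
\end{enumerate}
\end{proposition}

\subsection{Reductions}

\begin{proposition}\label{prop:symm}
Let $f$ be a polynomial of $n$ samples with total degree $r\le n$. There is an $(r,r)$-kernel such that $\BE U_n=\BE f$ and $\Var U_n\le\Var f$ for i.i.d.\ samples from any distribution with finite moments.
\end{proposition}
\begin{proof}
Average $f$ over all permutations of the samples. This keeps the mean and does not increase the variance. Each monomial of $f$ can be viewed as a function of $r$ samples, and its average is the statistic $U_n$ for the symmetrization of that function.
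\end{proof}

\begin{proposition}\label{prop:score}
Let $s$ be a score of sensitivity at most $1$, and fix $s_0\in\BR$ and $w>0$. There is an $\eps$-DP algorithm that evaluates $s$ once, outputs $0$ if $s\le s_0$, and outputs $1$ if $s\ge s_0+w$, each with probability at least $1-e^{-\eps w/2}$.
\end{proposition}
\begin{proof}
Output $1$ with probability $\psi(\eps(s-s_0-w/2))$, where $\psi(t)=1/(1+e^{-t})$. Both $\ln\psi$ and $\ln(1-\psi)$ are $1$-Lipschitz, which gives privacy. Accuracy follows from $1-\psi(t)=\psi(-t)\le e^{-t}$.
\end{proof}

The next proposition is the coupling method of~\cite{ASZ18}.

\begin{proposition}\label{prop:coupling}
If two random datasets can be coupled to differ in at most $\delta$ positions in expectation, then the probabilities that an $\eps$-DP algorithm outputs $1$ on them differ by at most $\eps\delta$.
\end{proposition}
\begin{proof}
Changing one position changes the probability by at most $1-e^{-\eps}\le\eps$. Sum over the changed positions and take expectations.
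\end{proof}

\section{Concentration Bounds}\label{sec:conc}

The first bound controls all link sums of a polynomial test. It is the only place in the proof of Theorem~\ref{thm:poly} where the distribution matters.

\begin{lemma}\label{lem:links}
Let $h$ be a $(b,r)$-kernel and let $P$ be $K$-hypercontractive. Put $\theta=\BE U_n$, $V=\Var U_n$,
\[q=\ln\big(10(N+1)^r(r+1)^2\big),\qquad\Lambda=(eKq)^b.\]
Suppose that
\begin{equation}\label{eq:cond}
N\ge100\Lambda^2r^2n\qquad\text{and}\qquad N\ge10\Lambda r^{3/2}k\sqrt n.
\end{equation}
Draw $X_1,\dots,X_N$ i.i.d.\ from $P$, and let $A_I=h(X_I)/\binom Nr$. Then, with probability at least $0.9$,
\[|\hat A(\emptyset)-\theta|+\Delta_k(A)\le\tfrac12\max\big(|\theta|,\sqrt V\big).\]
\end{lemma}

\begin{proof}
The fraction of $r$-sets that contain a given set of size $m\le r$ is $c_m:=\binom rm/\binom Nm\le(r/N)^m$. Fix $J$ with $|J|=i\le r$. Substitute the Hoeffding decomposition into $\hat A(J)$, and group the sets $L$ by $a=|L\cap J|$ and $l=|L\setminus J|$. This gives
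\[\hat A(J)=\sum_{a=0}^i\sum_{l=0}^{r-i}c_{i+l}\,S_{J,a,l},\qquad S_{J,a,l}=\sum_{L:\ |L\cap J|=a,\ |L\setminus J|=l}h_{a+l}(X_L).\]
We have $S_{J,0,0}=\theta$. Now let $j=a+l\ge1$. Equation~\eqref{eq:var} gives $\|h_j\|_2^2\le n^jV$, so by orthogonality,
\[\|S_{J,a,l}\|_2^2=\binom ia\binom{N-i}l\|h_j\|_2^2\le r^aN^ln^{a+l}V.\]
The variable $S_{J,a,l}$ is a polynomial of degree at most $bj$ in the samples, so $e\|S_{J,a,l}\|_q\le\Lambda^j\|S_{J,a,l}\|_2$. By Markov's inequality, it exceeds this quantity in absolute value with probability at most $e^{-q}$. There are at most $(N+1)^r(r+1)^2$ triples $(J,a,l)$. Hence, with probability at least $0.9$, all triples with $a+l\ge1$ satisfy
\[k^ic_{i+l}|S_{J,a,l}|\le\left(\frac{rk}N\right)^{i-a}\left(\frac{\Lambda r^{3/2}k\sqrt n}N\right)^a\left(\Lambda r\sqrt{\frac nN}\right)^l\sqrt V\le10^{-(i+l)}\sqrt V.\]
The last step holds because each of the three bases is at most $1/10$ by~\eqref{eq:cond}. Similarly, $k^ic_i|\theta|\le10^{-i}|\theta|$.

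For $J=\emptyset$, summing over $l\ge1$ gives $|\hat A(\emptyset)-\theta|\le\sqrt V/9$. For $i\ge1$, summing over $a$ and $l$ gives
\[\binom ki|\hat A(J)|\le10^{-i}\left(|\theta|+\tfrac{10}9(i+1)\sqrt V\right).\]
Since $\sum_{i\ge1}(i+1)10^{-i}=19/81$, the total is at most $\frac19|\theta|+\big(\frac19+\frac{190}{729}\big)\sqrt V$. The coefficients add up to less than $1/2$.
\end{proof}

The second bound concerns spectral tests. For a symmetric $d\times d$ matrix $W$, define
\[B^{(2)}(W)=\sum_{a,a'}W_{aa'}\,B_a\otimes B_{a'}.\]

\begin{lemma}\label{lem:null}
Let $n=\|\sum_aB_a^2\|_\op$ and $\ell=\ln(2D)$. There is a constant $C_0$ such that the following holds for $N\ge C_0n\ell$ and $\tau=C_0n\ell^{3/2}/\sqrt N$. If $X_1,\dots,X_N$ are i.i.d.\ $\cN(0,I)$, then each of the events
\[\Big\|B\Big(\frac1N\sum_iX_i\Big)\Big\|_\op\le\frac18,\qquad\Big\|B^{(2)}\Big(\frac1N\sum_iX_iX_i^T-I\Big)\Big\|_\op\le\tau\]
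has probability at least $0.95$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:series}, the first norm has expectation at most $\sqrt{2n\ell/N}$.

The second matrix is $\frac1N\sum_i(Y_i-\BE Y_i)$, where $Y_i=B(X_i)\otimes B(X_i)$. Integrating the tail bound of Proposition~\ref{prop:series} gives $\BE\|Y_i\|_\op^2=\BE\|B(X_i)\|_\op^4\le C(n\ell)^2$. Symmetrize with independent signs $\xi_i$, and apply Proposition~\ref{prop:series} conditionally on the data:
\[\BE\Big\|\sum_i(Y_i-\BE Y_i)\Big\|_\op\le2\,\BE\Big\|\sum_i\xi_iY_i\Big\|_\op\le2\sqrt{2\ln(2D^2)}\,\Big(\sum_i\BE\|Y_i\|_\op^2\Big)^{1/2}=O\big(n\ell^{3/2}\sqrt N\big).\]
Both claims now follow from Markov's inequality.
\end{proof}

\section{Proof of Theorems~\ref{thm:sign} and~\ref{thm:poly}}\label{sec:poly}

For an integer $m\ge0$, let $\cP_m\subset\BR^\cI$ be the polytope of arrays of the form
\[y_I=\sum_{J\subseteq I}z_J,\qquad\text{where}\quad z_\emptyset=1\quad\text{and}\quad\sum_{J\subseteq[N],\,|J|=i}|z_J|\le\binom mi\quad\text{for }1\le i\le r.\]
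Every $\cP_m$ contains the all-ones array $\mathbf 1$. For $t\in[N]$, let $E_t:\BR^\cI\to\BR^\cI$ set to zero all entries $y_I$ with $t\in I$.

\begin{lemma}\label{lem:polytope}
For all $m\ge0$, $t\in[N]$ and $A\in\BR^\cI$:
\begin{enumerate}
\item $E_t\cP_m\subseteq\cP_{m+1}$.
\item The maximum and minimum of $\langle A,y\rangle$ over $y\in\cP_m$ are $\hat A(\emptyset)+\Delta_m(A)$ and $\hat A(\emptyset)-\Delta_m(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in\cP_m$ be represented by $z$. Put $z'_J=z_J$ if $t\notin J$, and $z'_J=-z_{J\setminus\{t\}}$ if $t\in J$. If $t\notin I$, then $\sum_{J\subseteq I}z'_J=y_I$. If $t\in I$, the terms cancel in pairs. So $z'$ represents $E_ty$. Moreover $z'_\emptyset=1$, and
\[\sum_{|J|=i}|z'_J|\le\binom mi+\binom m{i-1}=\binom{m+1}i.\]
This proves part 1. For part 2, exchange the order of summation to get $\langle A,y\rangle=\sum_Jz_J\hat A(J)$, and optimize over the $\ell_1$ ball at each level $i$ separately.
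\end{proof}

For $0\le m\le k$, define
\[\phi_m(\bX)=\min_{y\in\cP_m}\ \max_{y'\in\cP_{k-m}}\ \sum_{I\in\cI}A_I(\bX)\,y_I\,y'_I.\]

\begin{lemma}\label{lem:game}\leavevmode
\begin{enumerate}
\item If $\bX,\bX'$ are neighbors and $m<k$, then $\phi_{m+1}(\bX')\le\phi_m(\bX)$.
\item $|\phi_m(\bX)-\hat A(\emptyset)|\le\Delta_k(A)$ for all $m\le k$, where $A=A(\bX)$.
\item $\phi_m(\bX)$ is the value of a linear program of size $N^{O(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, suppose that the datasets agree outside position $t$, and let $y\in\cP_m$ attain $\phi_m(\bX)$. By Lemma~\ref{lem:polytope}, the minimizer may play $E_ty$ in the game defining $\phi_{m+1}(\bX')$. Take any reply $y'\in\cP_{k-m-1}$. By locality, $A_I(\bX')=A_I(\bX)$ whenever $t\notin I$, so
\[\sum_IA_I(\bX')\,(E_ty)_I\,y'_I=\sum_{I\not\ni t}A_I(\bX)\,y_I\,y'_I=\sum_IA_I(\bX)\,y_I\,(E_ty')_I.\]
Since $E_ty'\in\cP_{k-m}$, the right side is at most $\phi_m(\bX)$.

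For part 2, taking $y=\mathbf 1$ gives $\phi_m\le\hat A(\emptyset)+\Delta_{k-m}(A)$, and taking $y'=\mathbf 1$ gives $\phi_m\ge\hat A(\emptyset)-\Delta_m(A)$. Both use Lemma~\ref{lem:polytope}. Finally, $\Delta_m$ is nondecreasing in $m$.

For part 3, Lemma~\ref{lem:polytope} shows that the inner maximum equals
\[\sum_IA_Iy_I+\sum_{i=1}^r\binom{k-m}i\max_{|J|=i}\Big|\sum_{I\supseteq J}A_Iy_I\Big|.\]
Minimizing this over $\cP_m$ is a linear program in the variables $z_J$, with one auxiliary variable for each $|z_J|$ and one for each of the $r$ maxima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Let $s(\bX)$ be the least $m\in\{0,\dots,k\}$ with $\phi_m(\bX)\le0$, or $k+1$ if there is none.

Let $\bX'$ be a neighbor of $\bX$. If $s(\bX)<k$, part 1 of Lemma~\ref{lem:game} gives $s(\bX')\le s(\bX)+1$. If $s(\bX)\ge k$, the same inequality is trivial. By symmetry, $s$ has sensitivity at most $1$.

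By part 2, $s=0$ if $\hat A(\emptyset)<-\Delta_k(A)$, and $s=k+1$ if $\hat A(\emptyset)>\Delta_k(A)$. Apply Proposition~\ref{prop:score} with $s_0=0$ and $w=k+1$, reading the output $1$ as a positive sign. Part 3 gives the running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $k=\lceil5/\eps\rceil$, and run the algorithm of Theorem~\ref{thm:sign} on the local array $A_I=h(X_I)/\binom Nr$. It is $\eps$-DP on all inputs.

Suppose that~\eqref{eq:cond} holds and that the data come from a distribution in $\cH_0\cup\cH_1$. Then $\theta\ne0$ and $\sqrt V\le|\theta|$. By Lemma~\ref{lem:links}, with probability at least $0.9$, the sum $\hat A(\emptyset)$ has the sign of $\theta$ and exceeds $\Delta_k(A)$ in absolute value. The tester is therefore correct with probability at least $0.9-e^{-5/2}>2/3$.

It remains to satisfy~\eqref{eq:cond}. Put $\Gamma=2Kbr\log(n/\eps)\ge2$ and $N=\lceil\Gamma^{C_1b}(n+\sqrt n/\eps)\rceil$. Then $q=O(C_1\Gamma^3)$, so $\Lambda\le\Gamma^{O(b\log C_1)}$. Both inequalities in~\eqref{eq:cond} hold if $C_1$ is a large enough constant.
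\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We construct a $(1,2r)$-kernel that separates the hypotheses with $O(r^2n)$ samples, where $n=n_r(\cM)$. The first step is convex duality.

\begin{lemma}\label{lem:dual}
There are symmetric tensors $T_1,\dots,T_r$, with $T_j$ of order $j$ and norm $1$, such that
\[\sum_{j=1}^r\frac{(2n)^j}{j!}\langle T_j,\mu^{\otimes j}\rangle^2\ge1\qquad\text{for all }\mu\in\cM.\]
\end{lemma}

\begin{proof}
Let $\Phi(\mu)=\big(\sqrt{(2n)^j/j!}\;\mu^{\otimes j}\big)_{j=1}^r$. Every finitely supported prior on $\cM$ satisfies $\|\BE_\pi\Phi(\mu)\|^2=a_r(2n,\pi)>1$. So the point $p=(p_1,\dots,p_r)$ nearest to the origin in the closed convex hull of $\Phi(\cM)$ has $\|p\|\ge1$. It also satisfies $\langle p,\Phi(\mu)\rangle\ge\|p\|^2$ for all $\mu\in\cM$.

Write $p_j=\|p_j\|T_j$ with $T_j$ a symmetric unit tensor. By Cauchy--Schwarz,
\[\|p\|^2\le\langle p,\Phi(\mu)\rangle\le\|p\|\Big(\sum_j\frac{(2n)^j}{j!}\langle T_j,\mu^{\otimes j}\rangle^2\Big)^{1/2}.\qedhere\]
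\end{proof}

Gaussian smoothing is a bijection on polynomials of degree at most $j$. So there is a polynomial $g_j$ of degree $j$ with $\BE g_j(x+Z)=\langle T_j,x^{\otimes j}\rangle/\sqrt{j!}$ for all $x$. By part 1 of Proposition~\ref{prop:hermite}, $\BE g_j(Z)^2=1$. Let $\nu=8rn$, and define
\[H(\mu)=\sum_{j=1}^r\BE\,g_j(\sqrt\nu\,\mu+Z)^2.\]
This is a polynomial in $\mu$ of degree at most $2r$.

\begin{lemma}\label{lem:selfbound}
We have $H(0)=r$, and $H(\mu)\ge4r$ for all $\mu\in\cM$. Moreover, for every $\mu\in\BR^d$ and $i\ge1$,
\[\frac{\|\nabla^iH(\mu)\|^2}{i!}\le e^2(2r\nu)^iH(\mu)^2.\]
\end{lemma}

\begin{proof}
The value at $0$ is immediate. For $\mu\in\cM$, Jensen's inequality gives $H(\mu)\ge\sum_j\frac{\nu^j}{j!}\langle T_j,\mu^{\otimes j}\rangle^2$. Since $\nu^j\ge4r(2n)^j$, this is at least $4r$ by Lemma~\ref{lem:dual}.

Now fix any $\mu$, and put $G_j(Z)=g_j(\sqrt\nu\mu+Z)$ and $G=\sum_jG_j^2$. Then $\BE G=H(\mu)$ and $\nabla^iH(\mu)=\nu^{i/2}\,\BE\nabla^iG(Z)$. Let $\gamma=1/(2r)$. By the triangle inequality and part 3 of Proposition~\ref{prop:hermite},
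\[\|G\|_{1+\gamma}\le\sum_j\|G_j\|_{2+2\gamma}^2\le(1+2\gamma)^r\sum_j\|G_j\|_2^2\le e\,H(\mu).\]
Parts 1 and 2 of the same proposition give
\[\frac{\|\nabla^iH(\mu)\|^2}{i!}=\nu^i\|G^{=i}\|_2^2\le(\nu/\gamma)^i\,e^2H(\mu)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $H(\mu)=\sum_{l=0}^{2r}\langle H_l,\mu^{\otimes l}\rangle$ with symmetric tensors $H_l$, and let
\[h(x_1,\dots,x_{2r})=-2r+\sum_{L\subseteq[2r]}\binom{2r}{|L|}^{-1}\Big\langle H_{|L|},\bigotimes_{t\in L}x_t\Big\rangle.\]
This is a $(1,2r)$-kernel with $h(\mu,\dots,\mu)=H(\mu)-2r$. It can be evaluated in time $(2d)^{O(r)}$.

Fix $\mu$. Since $h$ is symmetric and affine in each argument, there are symmetric tensors $F_i$ with
\[h(\mu+z_1,\dots,\mu+z_{2r})=\sum_{L\subseteq[2r]}\Big\langle F_{|L|},\bigotimes_{t\in L}z_t\Big\rangle.\]
This is the Hoeffding decomposition under $\cN(\mu,I)$, so $h_0=H(\mu)-2r$ and $\|h_i\|_2=\|F_i\|$. Setting all $z_t$ equal and comparing with the Taylor expansion of $H$ gives $\binom{2r}iF_i=\nabla^iH(\mu)/i!$ for $i\ge1$.

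Take $m=\lceil160r\nu\rceil=O(r^2n)$. Since $m\ge4r$, we have $i!\binom mi\ge(m/2)^i$ for $i\le2r$. By~\eqref{eq:var} and Lemma~\ref{lem:selfbound},
\[\Var U_m=\sum_{i=1}^{2r}\frac1{i!\binom mi}\cdot\frac{\|\nabla^iH(\mu)\|^2}{i!}\le e^2H(\mu)^2\sum_{i\ge1}\left(\frac{4r\nu}m\right)^i\le\frac{e^2}{39}H(\mu)^2\le\frac{H(\mu)^2}4.\]
At $\mu=0$, the mean of $U_m$ is $-r$ and its standard deviation is at most $r/2$. For $\mu\in\cM$, the mean is $H(\mu)-2r\ge H(\mu)/2$, which is positive and at least the standard deviation. So $h$ separates the hypotheses with $m$ samples. Theorem~\ref{thm:poly} with $b=1$ and $K=O(1)$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $n=n_r(\cM)$. Since $a_r$ is increasing in its first argument, there is a finitely supported prior $\pi$ on $\cM$ with $a_r(n/2,\pi)\le1$. All terms of this sum are nonnegative. So, for independent $\mu,\mu'\sim\pi$,
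\begin{equation}\label{eq:overlap}
0\le\frac{\BE\langle\mu,\mu'\rangle^j}{j!}\le\left(\frac2n\right)^j\qquad\text{for }1\le j\le r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $r\eps\sqrt N\ge1$, so that $\kappa=N/n$. Let $\cV$ consist of $N$ samples from $\cN(\mu,I)$ with $\mu\sim\pi$. Every tester outputs $1$ on $\cV$ with probability at least $2/3$. By~\eqref{eq:overlap}, $\Adv_r(\cV)\le\sum_{j\ge1}(2\kappa)^j\le4\kappa$ if $c\le1/4$.

Now suppose that $r\eps\sqrt N<1$, so that $\kappa=r\eps N^{3/2}/n$. If $\eps N<1/3$, Proposition~\ref{prop:coupling} shows that no $\eps$-DP tester exists, and we may take $\cV$ to be the null distribution. Otherwise, let $\eta=1/(10\eps N)\le3/10$. Let $u_1,\dots,u_N$ be i.i.d., equal to $1$ with probability $1-\eta$ and to $-(1-\eta)/\eta$ with probability $\eta$. Let $\cV$ be the law of
\[X_i=u_i\mu+Z_i,\qquad i=1,\dots,N,\]
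where $\mu\sim\pi$, the vector $u$, and the standard Gaussians $Z_i$ are independent.

This dataset differs from $(\mu+Z_i)_{i\le N}$ in $\eta N=1/(10\eps)$ positions in expectation. By Proposition~\ref{prop:coupling}, every $\eps$-DP tester outputs $1$ on $\cV$ with probability at least $2/3-1/10>0.56$.

To bound the advantage, note that $\BE u_i=0$, $\BE u_i^2\le1/\eta$ and $|u_i|\le1/\eta$. For an independent copy $u'$, the products $u_iu'_i$ are independent and centered. Their variances and absolute values are at most $\eta^{-2}$. By Proposition~\ref{prop:classical}, for $j\le r$,
\[\|\langle u,u'\rangle\|_j\le C\left(\frac{\sqrt{rN}}\eta+\frac r{\eta^2}\right)=C\left(10\sqrt r\,\eps N^{3/2}+100\,\eps N^{3/2}\cdot r\eps\sqrt N\right)\le110\,C\kappa n.\]
Apply Proposition~\ref{prop:ldlr} with $M=u\mu^T$, and then~\eqref{eq:overlap}:
\[\Adv_r(\cV)=\sum_{j=1}^r\BE\langle u,u'\rangle^j\cdot\frac{\BE\langle\mu,\mu'\rangle^j}{j!}\le\sum_{j\ge1}(220\,C\kappa)^j.\]
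This is $O(\kappa)$ if $c$ is small enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:spectral}}\label{sec:spectral}

We may assume that $B$ is injective, by projecting the samples onto the orthogonal complement of its kernel. This changes neither $n$ nor the distance to $\cK$.

Let $k=\lceil10/\eps\rceil+1$ and $\eta=k/N$, and take $\ell$ and $\tau$ from Lemma~\ref{lem:null}. Let $\lambda=C_1\sqrt{\ln N}$, where $C_1$ is a large constant. We choose $N\ge3$ so that
\begin{equation}\label{eq:spec}
N\ge C_0n\ell,\qquad N\ge64C_1^2n,\qquad\eta\lambda\le\alpha/8,
\end{equation}
which is possible with $N=\tilde O(n+1/(\alpha\eps))$. In particular, $\eta\le1/4$. For the efficient tester we also require
\begin{equation}\label{eq:spec2}
\eta\tau\le1/64,
\end{equation}
which holds once $N\ge C\ell(nk)^{2/3}$.

\subsection{A Witness Direction}

\begin{lemma}\label{lem:witness}
For every $\mu\in\cM$, there are a unit vector $v$ and a number $\omega\ge1/\sqrt n$ such that $\langle v,\mu\rangle\ge\omega+\alpha$, and
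\[|\langle v,y\rangle|\le\omega\|B(y)\|_\op,\qquad|v^TWv|\le\omega^2\|B^{(2)}(W)\|_\op\]
for all vectors $y$ and symmetric matrices $W$.
\end{lemma}

\begin{proof}
Let $v$ be the unit vector pointing to $\mu$ from its projection on the closed convex set $\cK$, and let $\omega=\sup_{y\in\cK}\langle v,y\rangle$. Then $\langle v,\mu\rangle=\omega+\dist(\mu,\cK)\ge\omega+\alpha$. The bound on $\langle v,y\rangle$ follows by scaling, since $\cK$ is symmetric.

By the Hahn--Banach theorem, there is a matrix $\rho$ of trace norm at most $\omega$ with $v_a=\Tr(\rho B_a)$ for all $a$. Hence $v^TWv=\Tr\big((\rho\otimes\rho)B^{(2)}(W)\big)$, and $\rho\otimes\rho$ has trace norm at most $\omega^2$.

Finally, every unit vector $x$ satisfies $\|B(v)x\|\le\sum_a|v_a|\,\|B_ax\|\le(x^T\sum_aB_a^2\,x)^{1/2}\le\sqrt n$. So $1=\langle v,v\rangle\le\omega\sqrt n$.
\end{proof}

Fix $\mu\in\cM$ with its $v$ and $\omega$, and put $\gamma=\langle v,\mu\rangle\ge\omega+\alpha$. For samples from $\cN(\mu,I)$, the numbers $z_i=\langle v,X_i\rangle-\gamma$ are independent standard Gaussians. By Chebyshev's inequality and a union bound, with probability at least $0.9$,
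\begin{equation}\label{eq:good}
\Big|\frac1N\sum_iz_i\Big|\le\frac{C_1}{\sqrt N},\qquad\frac1N\sum_iz_i^2\ge1-\frac{C_1}{\sqrt N},\qquad\max_i|z_i|\le\lambda.
\end{equation}
By~\eqref{eq:spec}, $C_1/\sqrt N\le\omega/8$. So on the event~\eqref{eq:good}, every $t\in[0,1]^N$ with $\sum_it_i\le k$ satisfies
\begin{equation}\label{eq:resilient}
\Big|\frac1N\sum_i(1-t_i)z_i\Big|\le\frac\omega8+\frac\alpha8\le\frac\gamma4,\qquad\frac1N\sum_i(1-t_i)z_i^2\ge1-\frac\omega8-\eta\lambda^2.
\end{equation}

\subsection{The Efficient Tester}

Write $\tilde X_i=(1,X_i)\in\BR^{d+1}$, with coordinates indexed from $0$. Let $s(\bX)$ be the minimum of $\sum_it_i$ over $t\in[0,1]^N$ and positive semidefinite matrices $R$ with $R_{00}=\sum_it_i$, subject to
\[\frac1N\Big(R+\sum_i(1-t_i)\tilde X_i\tilde X_i^T\Big)=\begin{pmatrix}1&y^T\\y&I+W\end{pmatrix},\qquad\|B(y)\|_\op\le\frac14,\qquad\|B^{(2)}(W)\|_\op\le\tau.\]
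The matrix equation defines $y$ and $W$. The matrix $R$ plays the role of the moments of the replacement points.

This is a semidefinite program. Its feasible region is bounded because $B$, and hence $B^{(2)}$, is injective. It is strictly feasible at $t_i=1-\zeta$ and $R=NI-\zeta\sum_i\tilde X_i\tilde X_i^T$ for small $\zeta>0$. So the ellipsoid method computes a value $\tilde s$ with $|\tilde s-s|\le1/2$ in polynomial time.

\begin{lemma}\label{lem:sdp}
The score $s$ has sensitivity at most $1$. Under~\eqref{eq:spec} and~\eqref{eq:spec2}, with probability at least $0.9$, we have $s=0$ if $\mu=0$, and $s>k$ if $\mu\in\cM$.
\end{lemma}

\begin{proof}
Given a feasible solution and an index $i$, add $(1-t_i)\tilde X_i\tilde X_i^T$ to $R$ and then set $t_i=1$. This preserves feasibility and raises the objective by at most $1$. The new solution remains feasible however $X_i$ is changed, which proves the sensitivity bound.

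If $\mu=0$, Lemma~\ref{lem:null} shows that $t=0$ and $R=0$ are feasible with probability at least $0.9$.

Now let $\mu\in\cM$, assume~\eqref{eq:good}, and suppose that some feasible solution has $\sum_it_i\le k$. Restrict the quadratic form $R/N$ to the span of $(1,0)$ and $(0,v)$. This gives a positive semidefinite matrix $\left(\begin{smallmatrix}\beta_0&\beta_1\\\beta_1&\beta_2\end{smallmatrix}\right)$ with $\beta_0=\frac1N\sum_it_i\le\eta\le1/4$. Put $\bar z=\frac1N\sum_i(1-t_i)z_i$. By Lemma~\ref{lem:witness} and~\eqref{eq:resilient},
\begin{align*}
\beta_1&=\langle v,y\rangle-(1-\beta_0)\gamma-\bar z\le\frac\omega4-\frac{3\gamma}4+\frac\gamma4\le-\frac\gamma4,\\
\beta_2&=1+v^TWv-\big[(1-\beta_0)\gamma^2+2\gamma\bar z\big]-\frac1N\sum_i(1-t_i)z_i^2\le\omega^2\tau+\frac\omega8+\eta\lambda^2.
\end{align*}
In the second line we used that the bracket is at least $\frac34\gamma^2-\frac12\gamma^2\ge0$. Positive semidefiniteness now gives
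\[\frac{\gamma^2}{16}\le\beta_1^2\le\beta_0\beta_2\le\eta\tau\omega^2+\frac{\eta\omega}8+\eta^2\lambda^2\le\frac{\omega^2+\alpha\omega+\alpha^2}{64}\le\frac{\gamma^2}{64},\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}, efficient case]
The score $\tilde s/2$ has sensitivity at most $1$. With probability at least $0.9$, it is at most $1/4$ under the null and at least $k/2-1/4$ under the alternative. Apply Proposition~\ref{prop:score} with $s_0=1/4$ and $w=(k-1)/2\ge5/\eps$. The total error probability is at most $0.1+e^{-5/2}<1/3$.
\end{proof}

\subsection{The Inefficient Tester}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}, inefficient case]
We use only~\eqref{eq:spec}. Call a dataset \emph{quiet} if
\[\dist\Big(\frac1N\sum_{i\notin S}X_i,\ \frac14\cK\Big)\le\frac\alpha4\qquad\text{for all }S\subseteq[N]\text{ with }|S|\le k.\]
The all-zero dataset is quiet. Let $s(\bX)$ be the least number of positions that must be changed to make $\bX$ quiet. This score has sensitivity at most $1$.

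Under the null, the empirical mean lies in $\frac18\cK$ with probability at least $0.95$, by Lemma~\ref{lem:null}. For $|S|\le k$, the vector $-\frac1N\sum_{i\in S}X_i$ is a centered spherical Gaussian of smaller variance. So it also lies in $\frac18\cK$ with probability at least $1/2$. Apply Gaussian isoperimetry with $t=\lambda\sqrt k$, and take a union bound over the at most $(N+1)^k$ sets $S$. With probability at least $0.95$, all these vectors are within distance $\lambda k/N\le\alpha/8$ of $\frac18\cK$. Adding the two vectors shows that $s=0$ with probability at least $0.9$.

Now let $\mu\in\cM$ and assume~\eqref{eq:good}. Suppose that $\bX$ agrees with a quiet dataset outside a set $S$ of size at most $k$. Then
\[\Big\langle v,\frac1N\sum_{i\notin S}X_i\Big\rangle\le\frac\omega4+\frac\alpha4\le\frac\gamma4.\]
By~\eqref{eq:resilient}, the same quantity is at least $(1-\eta)\gamma-\gamma/4\ge\gamma/2$. This is a contradiction, so $s>k$. Proposition~\ref{prop:score} with $s_0=0$ and $w=k$ completes the proof.
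\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Covariance Testing}

\begin{proof}[Proof of Corollary~\ref{cor:cov}]
Use the $(2,2)$-kernel $h(x,y)=\langle xx^T-I,\,yy^T-I\rangle-\alpha^2/2$. Under $\cN(0,\Sigma)$, its mean is $\sigma-\alpha^2/2$, where $\sigma=\|\Sigma-I\|_F^2$.

The first Hoeffding component is $h_1(x)=\langle xx^T-\Sigma,\Sigma-I\rangle$. Therefore
\[\|h_1\|_2^2=2\|\Sigma^{1/2}(\Sigma-I)\Sigma^{1/2}\|_F^2\le2\|\Sigma\|_\op^2\,\sigma\le4(1+\sigma)\sigma.\]
The second component is also the second component of $\langle x,y\rangle^2$. Therefore
\[\|h_2\|_2^2\le\BE\langle x,y\rangle^4=3\,\BE(x^T\Sigma x)^2\le9(\Tr\Sigma^2)^2\le36(d+\sigma)^2.\]
For $n=\lceil Cd/\alpha^2\rceil$ with $C$ large, \eqref{eq:var} gives $\Var U_n\le(\sigma+\alpha^2)^2/16$. This is at most $(\sigma-\alpha^2/2)^2$ both for $\sigma=0$ and for $\sigma\ge\alpha^2$. So $h$ separates the hypotheses with $n$ samples, and Theorem~\ref{thm:poly} applies.
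\end{proof}

\subsection{Sparse and Rank-One Signals}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
For sparse vectors, take $B(y)=\frac{2\sqrt s}\alpha\,\mathrm{diag}(y)$. Every $y\in\cK$ has norm at most $\alpha/2$ on any $s$ coordinates. For matrices, take $B(Y)=\frac2\alpha\left(\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\right)$. Every $Y\in\cK$ has operator norm at most $\alpha/2$, while every member of $\cM$ has operator norm at least $\alpha$. In both cases, $\|\sum_aB_a^2\|_\op=4s/\alpha^2$ and $\dist(\mu,\cK)\ge\alpha/2$ for all $\mu\in\cM$. Theorem~\ref{thm:spectral} gives the upper bounds in parts 1 and 2.

Let $n_0=s/(2\alpha^2)$. We give the standard priors for which $\BE\exp(n_0\langle\mu,\mu'\rangle)\le2$. For sparse vectors, let $\mu$ equal $\alpha/\sqrt s$ on a uniformly random $s$-set $S$, and $0$ elsewhere. The exponential moments of a hypergeometric variable are at most those of the corresponding binomial. Since $d\ge s^2$,
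\[\BE e^{n_0\langle\mu,\mu'\rangle}=\BE e^{|S\cap S'|/2}\le\Big(1+\frac sd(\sqrt e-1)\Big)^s\le e^{\sqrt e-1}<2.\]
For matrices, let $\mu=\alpha uv^T$, with $u,v$ independent and uniform on $\{\pm s^{-1/2}\}^s$. The variables $\sqrt s\langle u,u'\rangle$ and $\sqrt s\langle v,v'\rangle$ are independent and $1$-subgaussian, so
\[\BE e^{n_0\langle\mu,\mu'\rangle}=\BE e^{(s/2)\langle u,u'\rangle\langle v,v'\rangle}\le\BE e^{s\langle v,v'\rangle^2/8}\le(3/4)^{-1/2}<2.\]
The series for $\BE e^{n_0\langle\mu,\mu'\rangle}-1$ has nonnegative terms, and its partial sums are the numbers $a_r(n_0,\pi)$. So $a_r(n_0,\pi)\le1$ for all $r$, which proves part 3.

Finally, with $N\le n_0$ samples, the same series shows that the $\chi^2$-divergence from the null is at most $N/n_0$. Thus every tester needs $\Omega(s/\alpha^2)$ samples. For $\|\mu\|=\alpha$, the distributions $\cN(0,I)$ and $\cN(\mu,I)$ are within total variation distance $\alpha$. So $N$ samples from each can be coupled to differ in at most $\alpha N$ positions in expectation, and Proposition~\ref{prop:coupling} gives $N\ge1/(3\alpha\eps)$. This proves the lower bound in part 1.
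\end{proof}

\end{document}
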